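# Conductance of a tunnel junction with a series resistor at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A metallic tunnel junction of arbitrary conductance is studied in series with an ohmic resistor $R$. The high temperature expansion of the linear conductance is carried to second order, uniformly in both resistances. Its logarithmic anomaly is then summed to all orders: at energies well below the charge relaxation rate, the current follows from a one-dimensional Schrödinger equation. Together these results give the conductance from the classical regime down to zero temperature, for every tunneling resistance, with a relative error of order $(Re^2/h)^3$.

---

A small tunnel junction biased through a resistance $R$ carries less current than Ohm's law predicts. When the tunneling resistance $R_T$ is large compared with $R$ and with $R_K=h/e^2$, the golden rule describes this Coulomb blockade at all temperatures [1]. The effect survives when $k_BT$ exceeds the charging energy $E_C=e^2/2C$, where it serves as a thermometer [2]. For arbitrary $R_T$, Göppert, Wang, and Grabert [3] obtained the linear conductance $G$ to first order in $\beta E_C$ and found a term $R\ln R$ at small $R$. The logarithm also grows on cooling, so their expansion eventually fails.

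The first order result has since been extended to finite frequency and general impedance [4]. Quasiclassical and self-consistent Gaussian approximations describe experiments well [5,6], but they retain only some of the higher order terms. Renormalization group treatments sum the leading logarithms [7]. More is known for related systems. The thermodynamics of the single electron box, which has no resistor, has been treated at two loops [8], and an exact scaling solution has been proposed and tested [9]. A single channel in series with a resistor maps onto an integrable model [10]. Closest to our work, Lukyanov [11], extending a result of Fendley and Saleur [12], expressed the current through an impurity in a multichannel quantum wire in terms of a differential equation. That model has a relevant perturbation and no capacitance.

Here we ask whether the conductance of the circuit of Ref. [3] can be found with an accuracy that does not deteriorate as $T\to0$. We first obtain the complete second order term, Eq. (11). We then adapt the methods of Refs. [11,13] to sum the logarithms to all orders, Eq. (20). Matching the two gives the main result, Eq. (24).

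We set $\hbar=e=k_B=1$, so that $R_K=2\pi$, measure the time $\tau$ in units of $1/2\pi T$, and write $k=V/2\pi T$ for the applied voltage. The circuit is characterized by

$$
\rho=\frac{R}{R_K},\quad w=\frac{R}{R_T},\quad g=\frac{1+w}{\rho},\quad \theta=\frac{w}{1+w},\quad u=\frac{g\beta E_C}{2\pi^2}. \tag{1}
$$

To avoid an analytic continuation we use the real-time form [14] of the action of Ref. [3]. Let $\varphi$ be the mean and $\xi$ the difference of the junction phases on the two time branches. Then

$$
\begin{aligned}
iS={}&-\frac{ig}{2\pi}\int d\tau\,\Big\{\xi\big[\ddot\varphi/u+\dot\varphi-(1-\theta)k\big]+\theta(\sin\xi-\xi)\dot\varphi\Big\}\\
&+\frac{g}{4\pi^2}\iint d\tau_1d\tau_2\,\kappa(\tau_{12})\Big[(1-\theta)\xi_1\xi_2+4\theta\sin\frac{\xi_1}{2}\sin\frac{\xi_2}{2}\cos(\varphi_1-\varphi_2)\Big],
\end{aligned} \tag{2}
$$

where $\tau_{12}=\tau_1-\tau_2$, and $\kappa(\tau)=[2\sinh(\tau/2)]^{-2}$ is understood as a finite part. We put $\varphi=v\tau+\delta\varphi$, where $2\pi Tv$ is the exact mean voltage across the junction. This choice removes all tadpole diagrams. Varying $\xi$ at the latest time gives the current $I=2\pi T(k-v)/R$ in the form

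$$
\frac{R_TI}{2\pi T}=v+\frac{2i}{\pi}\int_0^\infty d\tau\,\kappa(\tau)\Big\langle\sin\frac{\xi(0)}{2}\,\cos(v\tau+\Delta\varphi)\Big\rangle , \tag{3}
$$

with $\Delta\varphi=\delta\varphi(\tau)-\delta\varphi(0)$. Writing the right-hand side as $yv$ for small $v$, we have

$$
G=\frac{1}{R+R_T/y}. \tag{4}
$$

Since the action is proportional to $g$, the loop expansion of $y$ is a series in $1/g$ with coefficients polynomial in $\theta$. The Gaussian part of (2) gives $\langle\delta\varphi(\tau)\xi(0)\rangle=-2\pi i\,r(\tau)/g$ and $\langle\Delta\varphi^2\rangle=2\Phi(\tau)/g$, where

$$
r(\tau)=\Theta(\tau)(1-e^{-u\tau}),\qquad
\Phi(\tau)=2\int_0^\infty d\omega\,\frac{u^2\coth\pi\omega}{\omega(\omega^2+u^2)}(1-\cos\omega\tau). \tag{5}
$$

We shall also need the Laplace transform of $r$, which is $d(m)=u/[m(m+u)]$, and the series $\kappa(\tau)=\sum_{m\ge1}me^{-m|\tau|}$.

There are three contributions through order $g^{-2}$. The first is the Gaussian average in (3),

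$$
1-\frac2\pi\int_0^\infty d\tau\,\tau\kappa\,\sin\frac{\pi r}{g}\,e^{-\Phi/g}=1-\frac{2h}{g}+\frac{A}{g^2}+\dots,
$$

with

$$
h=-\sum_{m\ge1}m\,d'(m)=\gamma+\psi(1+u)+u\psi'(1+u),\qquad A=2\int_0^\infty d\tau\,\tau\kappa\,r\,\Phi . \tag{6}
$$

Here $\gamma$ is Euler's constant and $\psi$ is the digamma function.

The second contribution combines the term $-v\tau\Delta\varphi$ of the cosine in (3) with one quartic vertex. It replaces $r$ in $h=\int d\tau\,\tau\kappa r$ by the response function corrected at one loop. The one-loop tunneling admittance at Laplace frequency $m$ is known [3,4] to be $[1-2h(m)/g]/R_T$, where

$$
h(m)=\psi(1+u+m)-\psi(1+m)+\frac um\big[\psi(1+u+m)-\psi(1+u)\big] \tag{7}
$$

and $h(0)=h$. Hence $1/d(m)$ changes by $-2\theta mh(m)/g$, and $y$ changes by $\theta B/g^2$ with

$$
B=4\sum_{m\ge1}m\,\frac{\partial}{\partial m}\big[m\,d(m)^2h(m)\big]. \tag{8}
$$

The third contribution combines the term $-\Delta\varphi^2/2$ of the cosine with one of the two cubic vertices, both of which are linear in $v$. The vertex $v\xi^3$ cannot be fully contracted, because $\langle\xi\xi\rangle=0$. The other vertex is

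$$
-\frac{g\theta v}{4\pi^2}\iint d\tau_1d\tau_2\,\kappa(\tau_{12})\,\tau_{12}\,\xi_1\xi_2\,(\delta\varphi_1-\delta\varphi_2).
$$

Apart from a tadpole, it must have $\xi_1$ and $\xi_2$ contracted with the two factors $\Delta\varphi$, which can be done in two ways. This gives $-\theta X/g^2$, where

$$
X=2\int_0^\infty d\tau\,\kappa(\tau)\iint d\tau_1d\tau_2\,\kappa(\tau_{12})\,\tau_{12}\,[r(\tau_1)-r(\tau_2)]\prod_{i=1,2}[r(\tau-\tau_i)-r(-\tau_i)]. \tag{9}
$$

The integrand is nonnegative, so this term always lowers the conductance. It stems from a third cumulant of the phase and is absent from Gaussian approximations. For $\tau_1>\tau_2$ only $0<\tau_1<\tau$ contributes. Expanding both kernels in exponentials, we find

$$
\begin{aligned}
X&=-4\sum_{m,n\ge1}mn\,\frac{\partial P}{\partial n},\\
P&=\Big(\frac1{m+u}+\frac1{n+u}\Big)\big[d(m)d(m+n)-d(m+u)d(m+n+u)\big].
\end{aligned} \tag{10}
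$$

The two terms of the first factor of $P$ come from $\tau_2>0$ and $\tau_2<0$. Collecting the three contributions, we have

$$
y=1-\frac{h}{u}\,\frac{\beta E_C}{\pi^2}+\frac{A+\theta(B-X)}{4u^2}\Big(\frac{\beta E_C}{\pi^2}\Big)^2+\mathcal O(\beta E_C)^3 . \tag{11}
$$

The first order term reproduces Ref. [3]. The remainder is uniform in $R$ and $R_T$, because the coefficient of $g^{-l}$ is $\mathcal O(u^l)$ at small $u$ [3,4] and, as shown below, grows only logarithmically at large $u$. For $u\ll1$ one has $A\simeq4\pi^4u^2/15$, while $B$ and $X$ are $\mathcal O(u^3)$.

The anomaly lies in the opposite limit $u\gg1$, where $h\simeq L+1$ with $L=\ln u+\gamma$. To evaluate $A$ there, we split the integral at $\tau_0$ with $1/u\ll\tau_0\ll1$. Below $\tau_0$ we may put $\kappa=\tau^{-2}$ and $\coth\pi\omega=1$. Above it, $r=1$ and $\Phi=2L+2\ln[2\sinh(\tau/2)]$. The two parts give

$$
\frac A2\simeq\Big[(L+\ln\tau_0)^2-\frac{\pi^2}{12}\Big]+\Big[2L(1-\ln\tau_0)+2-\ln^2\tau_0\Big].
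$$

The summand of $B/4$ is $\hat h'-\hat h/m$, where $\hat h=m^2d(m)^2h(m)$. We split the sum at $M$ with $1\ll M\ll u$. Below $M$ we have $\hat h=h-\gamma-\psi(1+m)$. Above $M$ the sum becomes an integral over $x=m/u$, with $\hat h=[x^{-1}\ln(1+x)+\ln(1+1/x)]/(1+x)^2$. In terms of $\ell=\ln M+\gamma$, the two parts give

$$
\frac B4\simeq\Big[\frac{\ell^2}2-(h+1)\ell-1+\frac{\pi^2}4\Big]+\Big[\frac{\pi^2}3-\frac12-(h-\ell)-\frac{(h-\ell)^2}2\Big].
$$

Finally, (10) is a Riemann sum. After an integration by parts, its limit is $4\iint mP\,dm\,dn$ evaluated at $u=1$. Integrating first at fixed $x=m+n$ gives

$$
\begin{aligned}
\frac X4\to{}&\int_0^\infty\frac{2\,dx}{x(x+2)}\Big[\frac{x}{x+1}+\frac{2\ln(x+1)}{x+2}\Big]\\
&-\int_0^\infty\frac{2\,dx}{(x+1)(x+2)}\Big[\ln\frac{2x+2}{x+2}+\frac{\ln[(x+1)(x+2)/2]}{x+3}\Big]=\frac{\pi^2}4-\frac{\pi^2}{12}.
\end{aligned}
$$

Both $\tau_0$ and $\ell$ cancel. The following combinations are therefore bounded functions of $u$, with the indicated limits as $u\to\infty$:

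$$
a=A-2h^2\to2-\frac{\pi^2}6,\qquad b=B-X+2h^2+4h\to\frac{5\pi^2}3-6 . \tag{12}
$$

To sum the logarithms of all orders we now expand in the tunneling Hamiltonian $H_++H_-$. Here $H_\pm=\Psi_\pm e^{\pm i\varphi}$, the operators $\Psi_\pm$ transfer an electron through any of $N$ equivalent channels, and $\varphi$ evolves with the biased $RC$ circuit alone. The action (2) describes the limit $N\to\infty$, in which $\Psi_\pm$ are Gaussian fields of dimension one.

The capacitance matters only when several vertices lie within a time $RC$ of one another. By the operator product expansion, such a cluster is equivalent to a sum of local operators whose coefficients do not depend on $T$ or $V$. Charge conservation attaches a factor $e^{\pm i\varphi}$ to every $\Psi_\pm$. An operator with net charge $\eta$ and a total of $p$ fields $\Psi$ and time derivatives thus has dimension $p+\rho\eta^2$. Only four operators have $p<2$. The identity cancels on the closed time path, $\dot\varphi$ is excluded by charge conjugation, and the other two are $H_\pm$.

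Up to terms suppressed by a factor $RC\max(T,V)$, the capacitance therefore only renormalizes the tunneling amplitude. We may evaluate all integrals at $C=0$, discard their power divergences, and use

$$
\langle H_+(\tau)H_-(0)\rangle=\frac z4\,e^{ik\tau}\,[2i\sinh(\tau/2)]^{-2-2\rho}.
$$

Here $z$ equals $(RCT)^{2\rho}$ times a power series in $w$, which the matching will determine. When working at order $z^n$ we take $0<\rho<1/(2n)$, so that the neglected terms are smaller than those retained. This interval suffices to fix all coefficients of the expansion in $\rho$.

At $C=0$ the vertices obey the exchange relation

$$
H_\sigma(\tau)H_{\sigma'}(\tau')=q^{2\sigma\sigma'}H_{\sigma'}(\tau')H_\sigma(\tau),\qquad \tau>\tau',\quad q=e^{i\pi\rho}. \tag{13}
$$

We expand $I=-4\pi T\,\mathrm{Im}\langle H_+\rangle$ in nested commutators. By (13), commuting a product of charge $\eta$ with an earlier vertex $-iH_\sigma$ produces a factor $2\sigma\sin\pi\rho\eta$. Hence

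$$
I=2T\,\mathrm{Im}\;z\partial_z\ln Q(z,-ik),\qquad \ln Q(z,\nu)=-\pi\sum_{n\ge1}\frac{z^n}{n}J_n(\nu), \tag{14}
$$

$$
J_n=\sum_{\{\sigma\}}\ \prod_{j=1}^{2n-1}\Big[\sin(\pi\rho\eta_j)\int_0^\infty d\Delta_j\,e^{-\nu\eta_j\Delta_j}\Big]\prod_{i<j}s_{ij}^{2\rho\sigma_i\sigma_j}\sum_{\rm pairings}\ \prod_{(ij)}s_{ij}^{-2}. \tag{15}
$$

Here $\Delta_j=\tau_j-\tau_{j+1}$, $s_{ij}=2\sinh(|\tau_i-\tau_j|/2)$, and $\eta_j=\sigma_1+\dots+\sigma_j$. The signs $\sigma_j$ satisfy $\sigma_1=1$ and $\eta_{2n}=0$, and the pairings join opposite charges. Because of the sines, only sequences with $\eta_j\ge1$ for all $j<2n$ contribute.

Three properties of $J_n$ follow from (15). First, a cluster of $p\ge2$ vertices with charge $\eta$ contributes powers $|\eta|-1+l+\rho(\eta^2-p)$ of its size, with $l=0,1,\dots$. For irrational $\rho$, which we may assume, none of these vanishes. The finite part is then unambiguous, and it is meromorphic in $\rho$.

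Second, a long interval $\Delta_j$ is damped by $\exp[-\eta_j(\nu+1+\rho\eta_j)\Delta_j]$, so $J_n$ is analytic for $\mathrm{Re}\,\nu>-1$. It is the Laplace transform, in the variable $\sum_j\eta_j\Delta_j$, of a smooth decaying function with exponent $-2-2n\rho$ at the origin. It is therefore $\mathcal O(|\nu|^{1+2n\rho})$ at large $\nu$ with $\mathrm{Re}\,\nu\ge0$.

Third, $J_n$ has a pole at $\nu=-1-n\rho$ whose residue can be computed. The pole requires $\eta_n=n$ and thus comes from $n$ positive charges followed by $n$ negative ones. As the two groups separate, all $n!$ pairings become equal, and the integral over $\Delta_n$ gives $1/[n(\nu+1+n\rho)]$. At the pole the exponential factors cancel, and each group contributes

$$
\prod_{j=1}^{n-1}\Big[\sin(\pi\rho j)\int_0^\infty d\Delta_j\Big]\prod_{i<j\le n}s_{ij}^{2\rho}=\frac{(-\pi)^{n-1}\,\Gamma(1+n\rho)}{(n-1)!\;\Gamma(1+\rho)^n}.
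$$

In the variables $e^{\tau_i-\tau_1}$ this is Selberg's integral with parameters $(1-n)\rho$, $1+2\rho$, and $\rho$. It converges for $-1/n<\rho<0$ and is continued from there. The residue of the $n$th term of $\ln Q$ is consequently

$$
\frac{(4^\rho\lambda)^n\,\Gamma(1+n\rho)}{n!\;\Gamma(-n\rho)},\qquad \lambda=\frac{\pi^2z}{4^\rho\,\Gamma(1+\rho)^2}. \tag{17}
$$

We take one further property from the literature. As a power series in $z$, the function $Q$ satisfies the quantum Wronskian relation

$$
e^{i\pi\nu}Q(qz,\nu)Q(z/q,-\nu)-e^{-i\pi\nu}Q(z/q,\nu)Q(qz,-\nu)=2i\sin\pi\nu . \tag{16}
$$

For $N$ channels, the sum over pairings in (15) is replaced by the normalized $2n$-point function of $\Psi_\pm$. For $N=1$ the relation is due to Bazhanov, Lukyanov, and Zamolodchikov: see Eqs. (A.1), (A.2), and (A.5) of Ref. [13], with their $g=1+\rho$ and $2p=\nu$. They identify $Q$ with a thermal trace over an auxiliary $q$-oscillator, for which (16) is an operator identity [15]. The construction rests on the exchange relation (13) and was extended to every $N$ in Ref. [11]; see also Sec. 3 of Ref. [16]. Each coefficient of $Q$ is a polynomial in $1/N$ and is meromorphic in $\rho$. Hence (16) also holds for $N=\infty$ and $\rho>0$.

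These properties determine $Q$. Following the strategy of Ref. [17], we construct a second function that shares them from the equation

$$
\chi''=[\nu^2+U(x)]\,\chi,\qquad U(x)=\exp\big(2x+\lambda e^{2\rho x}\big). \tag{18}
$$

This is the large $N$ limit of the equation of Ref. [11], continued to an irrelevant perturbation. We work order by order in $\lambda$. Let $\chi$ be the solution that behaves as $(\pi/2)^{1/2}U^{-1/4}\exp(-\int_{-\infty}^x\sqrt U\,dx')$ for $x\to\infty$, and let

$$
f_\nu=e^{\nu x}\Big[1+\sum_{l\ge1,\,m\ge0}c_{lm}\lambda^me^{2(l+m\rho)x}\Big]
$$

be the series solution about $x=-\infty$. We define $\widetilde Q$ by

$$
2\chi=2^\nu\Gamma(\nu)\,\widetilde Q(\lambda,\nu)\,f_{-\nu}+(\nu\to-\nu), \tag{19}
$$

or equivalently by $\chi f_\nu'-\chi'f_\nu=2^\nu\Gamma(1+\nu)\widetilde Q$. At $\lambda=0$ we have $\chi=K_\nu(e^x)$ and $\widetilde Q=1$.

The two functions $\chi(x\pm i\pi/2)$, taken at couplings $q^{\mp1}\lambda$, both solve (18) with $U$ replaced by $-U$. Their Wronskian equals $i\pi$ at $x\to\infty$. At $x\to-\infty$ it equals $\pi/(2\sin\pi\nu)$ times the left-hand side of (16) for $\widetilde Q$. Thus $\widetilde Q$ satisfies (16).

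The recursion for $c_{lm}$ has the denominator $4(l+m\rho)(\nu+l+m\rho)$, and $\chi$ is entire in $\nu$, so $\widetilde Q$ is analytic for $\mathrm{Re}\,\nu>-1$. After the shift $x\to x+\ln\nu$, Eq. (18) has the overall factor $\nu^2$, the coupling $\lambda\nu^{2\rho}$, and no turning point on the real axis. The WKB expansion then shows that the $n$th term of $\ln\widetilde Q$ is $\mathcal O(|\nu|^{1+2n\rho})$ for $\mathrm{Re}\,\nu\ge0$.

With $\mu=1+n\rho$, the pole at $\nu=-\mu$ first appears in $c_{1n}=1/[4\mu(\nu+\mu)\,n!]$. At order $\lambda^n$ the residue of $f_\nu$ is therefore $\lambda^nf_\mu/(4\mu\,n!)$. The residue of $\ln\widetilde Q$ at this order is $\lambda^n4^{\mu-1}\Gamma(\mu)/[n!\,\Gamma(1-\mu)]$, which is exactly (17).

Now suppose that $\ln Q$ and $\ln\widetilde Q$ agree below order $n$, and let $D(\nu)$ be the difference of their $n$th terms. By (16), $D(\nu)\sin\pi(\nu+n\rho)$ is even in $\nu$. The same holds with $D$ replaced by $D_0=\Gamma(\nu+1+n\rho)/\Gamma(\nu-n\rho)$, so $D/D_0$ is even. In the half plane $\mathrm{Re}\,\nu\ge0$ this ratio is bounded at infinity and can have a pole only at $\nu=n\rho$. That pole is excluded by evenness, since $D$ is regular and $D_0$ is nonzero at $\nu=-n\rho$. By Liouville's theorem $D/D_0$ is constant. The constant vanishes, because $D_0$ has a pole at $\nu=-1-n\rho$ and $D$ has none. Hence $Q=\widetilde Q$ to all orders.

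To obtain the current, we put $\nu=-ik$ and normalize the decaying solution so that $\chi\to k^{-1}\sin k(x_k-x)$ for $x\to-\infty$. Equations (14) and (19) give $I=-(V/\pi)\lambda\,\partial x_k/\partial\lambda$, and first order perturbation theory gives $\delta x_k=-\int\delta U\chi^2dx$. With $\bar w(x)=\rho\lambda e^{2\rho x}$ we have $U'=2(1+\bar w)U$, so that

$$
I=\frac VR\int_{-\infty}^\infty dx\;U'(x)\,\chi(x)^2\;\frac{\bar w(x)}{1+\bar w(x)},\qquad \rho\lambda=\Big(\frac{T}{T_0}\Big)^{2\rho}. \tag{20}
$$

The second equation defines the scale $T_0$, through which alone $R_T$ and $C$ enter. Multiplying (18) by $\chi'$ and integrating shows that $\int U'\chi^2dx=1$. Thus $I/V$ is a weighted average of classical series conductances with the running tunneling resistance $R/\bar w$.

For $T\to0$ at fixed $V$, the local average of $\chi^2$ is $1/(2k\sqrt{k^2-U})$ for $U<k^2$ and zero beyond. Equation (20) then becomes

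$$
I=\frac1R\int_0^V\frac{E\,dE}{\sqrt{V^2-E^2}}\;\frac{\bar w}{1+\bar w},\qquad \bar w\,e^{\bar w}=\Big(\frac{E}{2\pi T_0}\Big)^{2\rho}. \tag{21}
$$

It remains to match (20) to the loop expansion. We set $k=0$ and $\Lambda=\ln\rho\lambda$. Choose $x_1$ such that $U(x_1)=c^2(1+w_1)^2$, where $w_1=\bar w(x_1)$ and $c=2e^{-\gamma}$. This means

$$
\Lambda=\ln w_1+w_1-2\rho\ln[c(1+w_1)].
$$

Let $g_1$ and $\theta_1$ be defined from $w_1$ as in (1). In the variable $t=(1+w_1)(x-x_1)$, Eq. (18) reads

$$
\partial_t^2\chi=c^2\exp\big[2t+\theta_1g_1\big(e^{2t/g_1}-1-2t/g_1\big)\big]\,\chi .
$$

This is a regular perturbation problem in $1/g_1$, with coefficients polynomial in $\theta_1$. The loop expansion has the same structure, and such coefficients are fixed by their Taylor series in $w$. The agreement established order by order in $w$ therefore holds at each order in $1/g$ for all $w$.

The unperturbed solution is $K_0(ce^t)$, which approaches $-t$ for $t\to-\infty$. The first correction to the exponent is $2\theta_1t^2/g_1$. From

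$$
\int dt\;c^2e^{2(1+\alpha)t}K_0(ce^t)^2=\frac{e^{2\gamma\alpha}\,\Gamma(1+\alpha)^4}{2\,\Gamma(2+2\alpha)}=\frac12-\alpha+2\alpha^2+\dots
$$

we see that it moves the zero of the asymptote to $t=-2\theta_1/g_1$. Hence $2\rho x_0=\ln w_1-\Lambda-4\theta_1/g_1^2+\dots$. We write $RG=W/(1+W)$, so that $W=wy$. Differentiation according to $RG=-2\rho\,\partial x_0/\partial\Lambda$ yields

$$
W=w_1\Big[1-\frac2{g_1}+\frac{4(1-3\theta_1)}{g_1^2}+\dots\Big].
$$

Eliminating $w_1$, we obtain

$$
\Lambda=F(W)+2\rho(1+\gamma-\ln2), \tag{22}
$$

$$
F(W)=\ln W+W-2\rho\ln(1+W)+\rho^2\,\frac{4W-2}{(1+W)^2}+\mathcal O(\rho^3). \tag{23}
$$

The omitted terms have the form $\rho\,[\rho/(1+W)]^l$ times a polynomial in $W/(1+W)$, with $l\ge2$. Their coefficients are bounded for all $W\ge0$.

For arbitrary $u$, we now insert the loop expansion of $y$ into $F(wy)-F(w)$. This gives a series $\rho\sum_{l\ge0}g^{-l}C_l(u,\theta)$, whose coefficients are polynomial in $\theta$ and continuous for $u\ge0$. From (11) and (23) we find $C_0=-2h$ and $C_1=a+\theta b$.

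For $u\to\infty$, Eqs. (20) and (22) state that the whole temperature dependence of $F(W)$ is $2\rho\ln T$. This dependence is already contained in $C_0$. Every $C_l$ with $l\ge1$ thus has a finite limit and is bounded for all $u$ and $\theta$. We arrive at

$$
G=\frac1R\,\frac{W}{1+W},\qquad F(W)=F(w)-2\rho\,h(u)+\rho^2\,\frac{a(u)+\theta\,b(u)}{1+w}+\mathcal O(\rho^3), \tag{24}
$$

where $h(u)$ denotes the function in (6), and $a$, $b$, and $F$ are given by (12) and (23). Since $W\,dF/dW=(1+W)[1+\mathcal O(\rho)]$, the relative error of $G$ is $\mathcal O(\rho^3)$ at every temperature and for every $R_T$.

At high temperature, (24) reduces to (11). For weak tunneling it gives $R_TG=e^{-2\rho h}(1+\rho^2a)$, in which the anomaly of Ref. [3] is exponentiated. Comparing (24) with (22) at large $u$ fixes the scale in (20) and (21):

$$
T_0=\frac{\rho g^2E_C}{\pi^2}\,(we^w)^{-1/(2\rho)}\exp\Big[-\frac{\pi^2(10\theta-1)}{12g}+\mathcal O(g^{-2})\Big]. \tag{25}
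$$

At the lowest temperatures the first order in $\lambda$ dominates, and

$$
G\simeq\frac1R\,\frac{4^\rho\,\Gamma(1+\rho)^4}{\Gamma(2+2\rho)}\Big(\frac T{T_0}\Big)^{2\rho}. \tag{26}
$$

The golden rule exponent thus persists for strong tunneling, and (25) supplies the amplitude.

The calculation passes two independent tests. Equation (20) requires that all logarithms cancel in $a+\theta b$ for every $\theta$. This is what we found in (12) by direct evaluation, without use of (16). Further, for $R\to\infty$ the substitution $\tilde x=2\rho x+\ln\lambda$ turns (18) into the equation proposed for the single electron box [9], with potential $(E^*/T)^2\exp(e^{\tilde x})$ and $E^*=\lim T_0/(2\rho)$. At $\theta=1$, Eq. (25) gives

$$
E^*=\frac{g^2E_C}{2\pi^2}\,e^{-g/2}\Big(1-\frac{3\pi^2}{4g}+\dots\Big).
$$

This is the scale obtained in Ref. [9] from the thermodynamics of the box, including the coefficient $3\pi^2/4$. That coefficient involves the constants in all three of $A$, $B$, and $X$.

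In summary, we have obtained the second order of the high temperature expansion for arbitrary $R$ and $R_T$, and have summed its anomaly to all orders. The resulting formula (24) connects the classical series conductance to the low temperature power law with uniform relative accuracy. For $R=1\,\mathrm{k}\Omega$ the parameter $\rho^3$ that controls the error is about $6\times10^{-5}$.

These results concern asymptotic series. The error estimate in (24) means that all higher coefficients are bounded uniformly in $T$ and $R_T$. We have not controlled terms smaller than every power of $\rho$, and we do not claim that (20) remains exact for $R\gtrsim R_K$ deep in the blockade regime. The action (2) also presupposes many weakly transmitting channels, $NR_T\gg R_K$, a condition well satisfied by metallic junctions.
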